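\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{{\cal E}}
\begin{document}
\title{Suppression of self-trapping for all times in a strongly coupled double-well Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong-coupling (above-barrier) dynamics of a repulsive condensate in a double well is studied analytically with the full 3D Gross-Pitaevskii equation. Simulations over finite times indicate that Macroscopic Quantum Self-Trapping (MQST) gives way to Josephson oscillations (JO) in this regime. We prove that the long-time mean of the population imbalance of any solution is at most $C\cE^{3/4}$. Here $\cE$ is the energy above the Thomas-Fermi ground state plus one trap quantum per atom, in units of the chemical potential, and $C$ does not depend on the atom number $N$. For a cloud released from a tilted trap with imbalance $z_0\gg N^{-1/5}$, the mean is $O(z_0^{3/2})$. Vortices and sound of any form are allowed. The bound fails once the barrier exceeds the Thomas-Fermi chemical potential. We also determine the JO, with error bounds, over a number of periods of order $1/z_0$. In a fixed trap at large $N$, every initial imbalance leads to one explicit waveform at the trap frequency, for times $t\ll N^{1/5}/\omega_x$.
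\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate (BEC) in a double well is one of the simplest systems in which interaction changes coherent transport qualitatively. At weak coupling of the wells it has two well-known regimes \cite{Smerzi,Albiez}. In Josephson oscillations (JO), the population imbalance $z$ and the phase difference $\theta$ oscillate about zero. In Macroscopic Quantum Self-Trapping (MQST), the mean of $z$ stays comparable to its initial value $z_0$, and $\theta$ typically grows without bound.

When the number of atoms $N$ is large, the chemical potential exceeds the barrier and the two clouds overlap. This is the strong-coupling (SC) regime, where the two-mode approximation no longer applies. Nesterenko, Novikov and Suraud \cite{NNS} simulated it with the 3D Gross-Pitaevskii (GP) equation for $N\le10^4$ and $z_0=0.3$, $0.6$, over times up to 80 ms. They found that JO survive with a higher frequency and that MQST turns into the same mode. This leaves open whether the result holds for other initial states, for larger $N$ and at later times.

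Several other studies bear on this question. LeBlanc {\it et al} \cite{LeBlanc} observed the crossover to hydrodynamic oscillations with more than one frequency. Xhani {\it et al} \cite{Xhani} computed a phase diagram in terms of the ratio $|\langle z\rangle|/z_0$, averaged over 0.4 s. For barriers below the chemical potential they found JO or dissipation by vortex rings and sound, but no MQST. The weak-link crossover was recently examined in \cite{Singh}. The damping of dipole motion by a weak potential has been treated numerically and perturbatively \cite{Albert,Wu}. The rigorous double-well results that we know of \cite{Sacchetti,GMW} concern weak nonlinearity and long but finite times. Rigorous hydrodynamic limits \cite{LinZhang,BDS,LinWu} also hold on finite time intervals. We know of no earlier bound that excludes MQST at SC for all times and uniformly in $N$.

In this paper we prove such a bound (Theorem \ref{t1}) and show that the above-barrier condition is needed for it. We then prove that JO take place, for any barrier height below the chemical potential (Theorem \ref{t2}). Finally, we find the common mode into which JO and MQST merge when $N$ grows in a fixed trap (Theorem \ref{t3}).

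Two of our tools are adapted from earlier work. The relative (modulated) energy is due to Brenier \cite{Brenier} and was applied to the GP equation by Lin and Zhang \cite{LinZhang}. Testing the momentum balance with a solution of a divergence equation is familiar for viscous gases, where connected level sets of the potential ensure relaxation to a unique static state \cite{FP}. The GP equation has no viscosity and does not relax. Our main step is to construct a test field whose derivatives are controlled up to the surface of the cloud, so that energy conservation alone is enough.

Section \ref{s2} sets up the model and two exact identities. Section \ref{s3} contains the theorems, their proofs and their discussion, and Section \ref{s4} summarizes them.

\section{Calculation scheme}
\label{s2}

The trap of \cite{Albiez,NNS} consists of a harmonic confinement with frequencies $\omega_x$, $\lambda_2\omega_x$, $\lambda_3\omega_x$ and the barrier $V_0\cos^2(\pi x/q_0)$. Let $m$ be the atomic mass, $a_s>0$ the scattering length and $a_x=(\hbar/m\omega_x)^{1/2}$. We measure time in units of $1/\omega_x$, length in units of $R=a_x(15\lambda_2\lambda_3Na_s/a_x)^{1/5}$ and energy in units of $m\omega_x^2R^2$. The GP equation becomes
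\begin{equation}\label{gp}
i\ep\,\partial_t\psi=-\frac{\ep^2}{2}\nabla^2\psi+V\psi+|\psi|^2\psi,
\qquad \int|\psi|^2=M=\frac{4\pi}{15\lambda_2\lambda_3},
\end{equation}
where $\ep=a_x^2/R^2\propto N^{-2/5}$. We assume $\ep\le1$. Integrals are over $\mathbb R^3$ unless indicated, and ${\bf r}=(x,x_2,x_3)$.

We allow any potential of the form
\begin{equation}
\fl V=U(x)+V_\perp+w(x),\qquad U=\frac{x^2}{2}+B(x),\qquad
V_\perp=\frac{\lambda_2^2x_2^2+\lambda_3^2x_3^2}{2}.
\end{equation}
The functions $B$ and $w$ are even, smooth and bounded together with all their derivatives. The part $B$ does not depend on $\ep$, while
\begin{equation}\label{w}
0\le w\le K\ep,\qquad |w'|\le K\sqrt\ep .
\end{equation}
This covers two ways of increasing $N$. At {\it fixed shape}, the barrier is scaled with the cloud, so that it is described by $B$ and $w=0$. In a {\it fixed trap}, as in \cite{NNS}, we have $B=0$ and $w=\ep(V_0/\hbar\omega_x)\cos^2(\pi a_xx/q_0\sqrt\ep)$, which satisfies (\ref{w}).

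The Thomas-Fermi (TF) density is $n_+$, where
\begin{equation}
n=\nu(x)-V_\perp,\qquad \nu=\mu-U,\qquad n_\pm=\max(\pm n,0),
\end{equation}
and the chemical potential $\mu$ is fixed by $\int n_+=M$. Unless stated otherwise, we assume the above-barrier condition:

\medskip\noindent
(A) There is $X>0$ such that $\nu>0$ for $|x|<X$, $\nu<0$ for $|x|>X$, and $\nu'(X)\ne0$.
\medskip

\noindent
The cloud $D=\{n>0\}$ is then connected and smooth, and $n_-\ge c\,{\rm dist}({\bf r},D)$. Condition (A) always holds for $B=0$. For the trap shape of \cite{Albiez,NNS}, $U$ falls from the central barrier to one minimum on each side and then rises. Hence (A) says exactly that $\mu$ exceeds the barrier height.

The letters $C,c$ denote positive constants that depend only on $B$, $\lambda_2$, $\lambda_3$, $K$ and the fixed weight $a$ introduced below. They never depend on $\ep$, on time or on the solution.

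\subsection{Imbalance, phase and initial state}

Let $\rho=|\psi|^2$ and ${\bf j}=\ep\,{\rm Im}(\bar\psi\nabla\psi)$. The imbalance is
\begin{equation}
z=\frac{N_L-N_R}{N}=-\frac1M\int\sgn(x)\,\rho .
\end{equation}
We write $\langle\cdot\rangle$ for the average over an arbitrary time window $[t_0,t_0+T]$.

To define a phase difference that makes sense in the presence of vortices, we use Stringari's operator $L=-\dv(n\nabla)$ \cite{Stringari}. It is the self-adjoint operator in $L^2(D)$ with quadratic form $\int_Dn|\nabla S|^2$ and no boundary condition. We need the following theorem of Baouendi and Goulaouic \cite{BG}. If $D$ is bounded and smooth, and $n\in C^\infty(\overline D)$ is positive in $D$ and vanishes on $\partial D$ with nonzero gradient, then $(L+1)^{-1}$ maps the Sobolev space $W^{k,2}(D)$ boundedly into $W^{k+1,2}(D)$ for every $k\ge0$.

It follows that the spectrum is discrete and that ${\rm Dom}\,L^k\subset W^{k,2}(D)$. Since $D$ is connected, the kernel of $L$ consists of constants. The functions odd in $x$ therefore have a real orthonormal eigenbasis $\eta_k$ with eigenvalues $\Omega_k^2>0$.

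Fix a smooth odd weight $a(x)$, bounded together with $a'$, such that $a\ge0$ for $x>0$ and $\int_{D\cap\{x>0\}}a=1$. The odd solution of $LS_a=a$ is smooth on $\overline D$. We extend it to a smooth function of compact support and set
\begin{equation}\label{theta}
\theta=\frac1\ep\int\nabla S_a\cdot{\bf j},\qquad z_a=-\frac1M\int a\rho .
\end{equation}
For $\psi=\sqrt{n_+}\,e^{i\phi}$, integration by parts gives $\theta=\int_Da\phi$. This is the usual difference $\phi_R-\phi_L$ of mean phases. The quantity $z_a$ is a smoothed imbalance.

Theorem \ref{t1} holds for arbitrary initial data. For the other results we use the {\it tilted state} $\psi_s$, $0<s<1$, which is the ground state in the potential $V+sx$. The tilt displaces the harmonic confinement by $-s$ relative to the barrier. It is switched off at $t=0$.

\subsection{Relative energy and momentum balance}

Equation (\ref{gp}) is globally well posed for $\psi,\nabla\psi,|{\bf r}|\psi\in L^2$, and it preserves higher regularity and decay \cite{Carles}. The identities below are computed for smooth, rapidly decaying solutions. They extend to all finite-energy solutions by continuous dependence on the data.

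Besides $M$, the energy $E=\int(\frac12\ep^2|\nabla\psi|^2+V\rho+\frac12\rho^2)$ is conserved. The local laws are $\partial_t\rho+\dv{\bf j}=0$ and, for a test field ${\bf f}$,
\begin{equation}\label{mom}
\fl\int{\bf f}\cdot\partial_t{\bf j}=\int\Big[\ep^2\partial_kf_l\,{\rm Re}(\partial_k\bar\psi\,\partial_l\psi)
+\frac{\rho^2}{2}\dv{\bf f}-\rho\,{\bf f}\cdot\nabla V+\frac{\ep^2}{4}\nabla\dv{\bf f}\cdot\nabla\rho\Big].
\end{equation}

Given a real profile $q$ and a velocity field ${\bf u}$, put $\Pi=-i\ep\nabla-{\bf u}$ and
\begin{equation}\label{H}
\fl H[q,{\bf u}]=\int\Big(\frac12|\Pi\psi|^2+p+w\rho\Big),\qquad
p=\frac12(\rho-q_+)^2+q_-\rho=\frac{\rho^2}{2}-q\rho+\frac{q_+^2}{2}.
\end{equation}
All three terms are nonnegative. Expanding the square gives
\begin{equation}\label{Hexp}
H[q,{\bf u}]=E-\mu M+\int\Big[\Big(n-q+\frac{|{\bf u}|^2}{2}\Big)\rho-{\bf u}\cdot{\bf j}+\frac{q_+^2}{2}\Big].
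\end{equation}
In particular, $e=H[n,0]$ is conserved. It is the energy in excess of the TF minimum. We set $\cE=e+\ep$.

Every profile used below satisfies $q\le-1-|x|$ outside a fixed ball and has a uniformly bounded Lipschitz norm inside it. We also have $\bar\psi\Pi\psi={\bf j}-\rho{\bf u}-\frac i2\ep\nabla\rho$. The Cauchy-Schwarz inequality, together with $\int q_-\rho\le H$ and $\int\rho=M$, then gives
\begin{eqnarray}
\|\rho-q_+\|_{L^2}+\|\rho-q_+\|_{L^1}+\|{\bf j}-\rho{\bf u}\|_{L^1}+\ep\|\nabla\rho\|_{L^1}\le CH^{1/2},\label{b1}\\
\int|x|\,|\rho-q_+|\le C(H^{1/2}+H).\label{b2}
\end{eqnarray}
Writing $\rho=q_++(\rho-q_+)$, integrating by parts in the first term and using (\ref{w}), we also get
\begin{equation}\label{b3}
\Big|\int\rho f_xw'\Big|\le C\|{\bf f}\|_{C^1}\big(\ep+\sqrt{\ep H}\big).
\end{equation}

The first identity follows from (\ref{mom}) with $q=n$. We use $\nabla V=-\nabla n+w'{\bf e}_x$ and $\int n_+\dv(n{\bf f})=\frac12\int n_+^2\dv{\bf f}$. For a time-independent field this gives
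\begin{eqnarray}
\fl\frac{d}{dt}\int{\bf f}\cdot{\bf j}-\int(\rho-n_+)\dv(n{\bf f})\nonumber\\
=\int\Big[\ep^2\partial_kf_l\,{\rm Re}(\partial_k\bar\psi\,\partial_l\psi)+p\dv{\bf f}
+\frac{\ep^2}{4}\nabla\dv{\bf f}\cdot\nabla\rho-\rho f_xw'\Big].
\end{eqnarray}
The first two terms on the right are controlled by the conserved energy. With (\ref{b1}) and (\ref{b3}) we obtain, at every time,
\begin{equation}\label{vir}
\fl\Big|\frac{d}{dt}\int{\bf f}\cdot{\bf j}-\int(\rho-n_+)\dv(n{\bf f})\Big|
\le C\big(\|{\bf f}\|_{C^1}\,\cE+\|{\bf f}\|_{C^2}\,\ep\,e^{1/2}\big).
\end{equation}

The second identity concerns time-dependent $q$ and ${\bf u}$. Define the residuals
\begin{equation}
R_1=\partial_tq+\dv(q{\bf u}),\qquad
{\bf R}_2=\partial_t{\bf u}+({\bf u}\cdot\nabla){\bf u}+\nabla(q-n),
\end{equation}
and let $T_{kl}={\rm Re}(\overline{\Pi_k\psi}\,\Pi_l\psi)$. Differentiate (\ref{Hexp}), using the continuity equation and (\ref{mom}) with ${\bf f}={\bf u}$. Then substitute
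\begin{eqnarray*}
\fl\ep^2{\rm Re}(\partial_k\bar\psi\,\partial_l\psi)=T_{kl}+u_kj_l+u_lj_k-\rho u_ku_l,\\
\fl\int\Big[\rho(\partial_tq+{\bf u}\cdot\nabla q)-q_+\partial_tq+\frac{\rho^2}{2}\dv{\bf u}\Big]
=\int\big[R_1(\rho-q_+)+p\dv{\bf u}\big].
\end{eqnarray*}
The result is
\begin{eqnarray}
\frac{dH}{dt}&=&-\int\Big[T_{kl}\partial_ku_l+p\dv{\bf u}+R_1(\rho-q_+)+{\bf R}_2\cdot({\bf j}-\rho{\bf u})\Big]\nonumber\\
&&-\frac{\ep^2}{4}\int\nabla\dv{\bf u}\cdot\nabla\rho+\int\rho u_xw'.\label{rel}
\end{eqnarray}

\section{Results and discussion}
\label{s3}

\subsection{Static properties above the barrier}

We first estimate the energy of the tilted state. Let $q=n-sx$ or, when $B=0$, the translate $q=n(x+s,x_2,x_3)=n-sx-s^2/2$. By (\ref{Hexp}), $\psi_s$ minimizes $H[q,0]$ at mass $M$. Compare it with the trial function
\begin{equation}\label{trial}
\varphi_q=\gamma\,\frac{q_+}{\sqrt{q_++\ep}},
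\end{equation}
where $\gamma$ normalizes the mass. We have $|\nabla\varphi_q|\le\gamma|\nabla q_+|/\sqrt\ep$ and $0\le q_+-q_+^2/(q_++\ep)\le\ep$. Hence $|\gamma^2-1|\le C(\ep+|M-\int q_+|)$, and
\begin{equation}\label{init}
H[q,0]\le C\Big[\ep+\Big(M-\int q_+\Big)^2\Big]\qquad\mbox{for }\psi=\psi_s.
\end{equation}

At fixed $x$, a set $\{\alpha<n<\beta\}$ has area at most $2\pi(\beta-\alpha)/\lambda_2\lambda_3$. For a locally bounded $\sigma$, this implies on any fixed ball that
\begin{equation}\label{lin}
\|(n+s\sigma)_+-n_+-s\sigma1_D\|_{L^1}=O(s^2).
\end{equation}
Take $q=n-sx$. Since $\int_Dx=0$, (\ref{init}) and (\ref{lin}) give $H[q,0]\le C(\ep+s^4)$. Furthermore,
\[
e=H[q,0]-s\int x\rho+\frac12\int(n_+^2-q_+^2).
\]
The last integral is $O(s^2)$, because its first-order term is proportional to $\int xn_+=0$. Using (\ref{b1}), (\ref{b2}) and (\ref{lin}), we find
\begin{equation}\label{z0}
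\cE\le C(s^2+\ep),\qquad z_0=\frac sM\int_D|x|+O(s^2+\sqrt\ep).
\end{equation}
Thus $z_0$ is comparable to $s$, and $\cE\le Cz_0^2$, in the range $C\sqrt\ep\le s\le c$.

The next step is the test field. By (\ref{vir}), we would like to have $\dv(n{\bf f})=\sgn x$. The obstacle is that $\sgn x$ jumps on a plane which meets the surface $n=0$. The following construction confines the error to a small set.

\begin{lemma}\label{l1}
Let $0<\delta\le\delta_0=\min(1,X/2)$. There is a smooth field ${\bf f}$, supported in a fixed ball, such that
\[
\|{\bf f}\|_{L^\infty}\le C,\quad\|{\bf f}\|_{C^1}\le C\delta^{-1},\quad
\|{\bf f}\|_{C^2}\le C\delta^{-3},\quad|\dv(n{\bf f})|\le C.
\]
Moreover, $\dv(n{\bf f})=\sgn x$ on $\{n>-\delta\}$, except on a set $Y$ of volume at most $C\delta^2$.
\end{lemma}

\noindent{\it Proof.}
Fix a smooth odd function $h$ with $|h|\le1$ and $h(x)=1$ for $x\ge1$, and put $h_\delta(x)=h(x/\delta)$. Define
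\begin{equation}
F(x)=\frac{2}{\nu(x)^2}\int_X^x\nu(y)h_\delta(y)\,dy .
\end{equation}
The integrand is odd, so $F$ is even. At $x=\pm X$ the integral has a double zero and $\nu$ has a simple zero, so $F$ is smooth. It satisfies
\begin{equation}\label{F}
\frac12\nu F'+\nu'F=h_\delta .
\end{equation}
For $|x|\ge\delta_0$, $F$ does not depend on $\delta$. For $|x|\le\delta_0$ we have $\nu\ge c$ by (A). Hence (\ref{F}) gives $|F|\le C$ and $|F^{(k)}|\le C\delta^{1-k}$, $k=1,2,3$, on bounded sets.

Let ${\bf g}=(F,-F'x_2/4,-F'x_3/4)$. Then $\dv{\bf g}=F'/2$ and ${\bf g}\cdot\nabla n=\nu'F+F'V_\perp/2$. The terms containing $V_\perp$ cancel in $\dv(n{\bf g})$, and (\ref{F}) gives $\dv(n{\bf g})=h_\delta$. Choose a smooth cutoff $0\le\chi\le1$ of compact support, equal to 1 on $\{n\ge-1\}$, and put ${\bf f}_1=\chi{\bf g}$. This field obeys the four stated bounds.

A second field sharpens the step inside the cloud. Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Put
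\begin{equation}
A(x)=\int_{-\infty}^x(h_{\delta^2}-h_\delta)\,dy,\qquad
{\bf f}_2=A(x)\,\frac{\zeta(n/\delta)}{n}\,{\bf e}_x .
\end{equation}
The function $A$ vanishes for $|x|\ge\delta$, and $|A|\le C\delta$, $|A'|\le2$, $|A''|\le C\delta^{-2}$. The $k$th derivative of $\zeta(n/\delta)/n$ is $O(\delta^{-1-k})$. Also,
\[
\dv(n{\bf f}_2)=A'\zeta(n/\delta)+\delta^{-1}A\,\nu'\,\zeta'(n/\delta).
\]
So ${\bf f}_2$ obeys the four bounds too.

For ${\bf f}={\bf f}_1+{\bf f}_2$ we have $\dv(n{\bf f})=h_{\delta^2}$ where $n\ge2\delta$. We have $\dv(n{\bf f})=\sgn x$ where $|x|\ge\delta$ and $n\ge-1$. We may therefore take
\[
Y=\{|x|<\delta^2,\ n>-\delta\}\cup\{|x|<\delta,\ -\delta<n<2\delta\}.
\]
Both parts have volume $O(\delta^2)$. \hfill$\square$

\subsection{Suppression of MQST}

We can now bound the mean imbalance at arbitrarily late times.

\begin{theorem}\label{t1}
Assume (A). For every finite-energy solution of (\ref{gp}), every $t_0$ and every $T>0$,
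\begin{equation}\label{main}
|\langle z\rangle|\le C\Big(\cE^{3/4}+\frac{\cE^{1/2}}{T}\Big).
\end{equation}
At all times the phase difference satisfies
\begin{equation}\label{phase}
|\ep\dot\theta-Mz_a|\le C\cE,\qquad|\ep\theta|\le C\cE^{1/2},\qquad
|\langle\ep\theta\rangle|\le C\cE^{1/2}/T.
\end{equation}
In particular, for the tilted state with $C\sqrt\ep\le s\le c$,
\begin{equation}\label{ratio}
\frac{|\langle z\rangle|}{z_0}\le C\Big(\sqrt{z_0}+\frac1T\Big).
\end{equation}
\end{theorem}

\noindent{\it Proof.}
Since $|z|\le1$, it is enough to prove (\ref{main}) for $\cE\le1$. Take ${\bf f}$ from Lemma \ref{l1} and put $P=\int{\bf f}\cdot{\bf j}$. The function $\dv(n{\bf f})-\sgn x$ is bounded and vanishes outside $Y\cup\{n\le-\delta\}$. By (\ref{b1}) and (\ref{H}),
\[
\int_Y|\rho-n_+|\le C\delta e^{1/2},\qquad\int_{\{n\le-\delta\}}\rho\le\frac e\delta .
\]
Since $\int\sgn(x)(\rho-n_+)=-Mz$, inequality (\ref{vir}) gives
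\begin{equation}
|\dot P+Mz|\le C\Big(\delta\,\cE^{1/2}+\frac\cE\delta+\frac{\cE^{3/2}}{\delta^3}\Big).
\end{equation}
With $\delta=\delta_0\cE^{1/4}$, each term is $O(\cE^{3/4})$. By (\ref{b1}), $|P|\le Ce^{1/2}$ at all times. Averaging over the window proves (\ref{main}), and (\ref{ratio}) follows from (\ref{z0}).

For the phase, use (\ref{vir}) with ${\bf f}=\nabla S_a$. The function $\dv(n\nabla S_a)+a$ is Lipschitz and vanishes on $\overline D$, so it is bounded by $Cn_-$. Its integral against $\rho-n_+$ is therefore $O(e)$. This gives the first inequality in (\ref{phase}). The second is (\ref{b1}). The third follows from (\ref{b1}) and $\ep\theta=\frac{d}{dt}\int S_a(\rho-n_+)$. \hfill$\square$

\medskip
The left side of (\ref{ratio}) is the quantity used in \cite{Xhani} to identify MQST. The theorem shows that it is small for $N^{-1/5}\ll z_0\ll1$, with an upper end of this range that does not shrink as $N$ grows. No later generation of vortices or sound can restore self-trapping. For the smoothed imbalance, (\ref{phase}) gives the stronger bound $|\langle z_a\rangle|\le C(\cE+\cE^{1/2}/T)$.

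The mechanism is visible in (\ref{phase}). The first inequality is the Josephson relation between phase and imbalance, so a lasting imbalance would make $\theta$ run. Above the barrier, however, $\theta$ is a weighted integral of the current and is bounded by the energy. It cannot run, even if the local phase slips.

Below the barrier the cloud is disconnected, $LS_a=a$ has no solution, and the theorem fails. Indeed, let $\nu(0)<0$, so that $n\le-c$ in a slab around $x=0$. The slab contains a mass of at most $Ce$. Take a smooth odd $b(x)$ equal to $\sgn x$ outside the slab. Then
\[
\fl\Big|\frac{d}{dt}\int b\rho\Big|=\Big|\int b'j_x\Big|
\le C\Big(\int_{\rm slab}\rho\Big)^{1/2}\ep\|\nabla\psi\|_{L^2}\le Ce,
\]
and hence $|z(t)-z(0)|\le Ce(1+t)$. Multiplying $\varphi_n$ in (\ref{trial}) by $\sqrt{1\pm z_0}$ on the two sides gives a state with imbalance $z_0$ and $\cE\le C(z_0^2+\ep)$. For $\sqrt\ep\le z_0\ll1$ it keeps $z\ge z_0/2$ up to $T=c/z_0$, which is incompatible with (\ref{main}). So the bound holds on one side of the crossover $\nu(0)=0$ and fails on the other.

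\subsection{JO evolution}

A small mean does not by itself imply oscillation. We now show that the released cloud does oscillate. Let $(\cdot,\cdot)$ be the scalar product in $L^2(D)$.

\begin{theorem}\label{t2}
Assume (A) and let $\psi(0)=\psi_s$ with $s\le c$. For $0\le t\le1/s$,
\begin{eqnarray}
z(t)=\frac sM\sum_k(\sgn x,\eta_k)(x,\eta_k)\cos\Omega_kt+O\big(\sqrt\ep+s^2(1+t)\big),\label{zt}\\
\ep\theta(t)=s\sum_k(a,\eta_k)(x,\eta_k)\frac{\sin\Omega_kt}{\Omega_k}+O\big(\sqrt\ep+s^2(1+t)\big).\label{tht}
\end{eqnarray}
\end{theorem}

\noindent{\it Proof.}
On $D$ define
\[
\sigma=-\cos(t\sqrt L)\,x,\qquad S=L^{-1/2}\sin(t\sqrt L)\,x .
\]
These satisfy $\partial_t\sigma+\dv(n\nabla S)=0$ and $\partial_tS+\sigma=0$. The operator $L$ maps $C^\infty(\overline D)$ into itself, so $x\in{\rm Dom}\,L^k$ for all $k$. The norms of $L^k\sigma$, $L^k\partial_t\sigma$ and $L^kS$ are therefore bounded uniformly in $t$. By \cite{BG} and Sobolev embedding, so are all spatial derivatives of these functions on $\overline D$.

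Extend $\sigma$ and $S$ to a fixed ball by one linear extension operator, bounded in all Sobolev norms and producing functions of compact support. After a rank-one change of this operator, we may assume that it extends $x$ to $\chi x$. The relation $\partial_tS+\sigma=0$ then holds everywhere. Take $q=n+s\sigma$ and ${\bf u}=s\nabla S$.

At $t=0$ we have ${\bf u}=0$, and $q$ coincides with $n-sx$ where $n\ge-1$. Elsewhere both profiles lie between $3n/2$ and $n/2$ if $s$ is small. Thus $H(0)\le3H[n-sx,0]\le C(\ep+s^4)$.

The residuals are
\[
\fl{\bf R}_2=s^2(\nabla S\cdot\nabla)\nabla S,\qquad
R_1=s\big[\partial_t\sigma+\dv(n\nabla S)\big]+s^2\dv(\sigma\nabla S).
\]
The square bracket is uniformly Lipschitz and vanishes on $\overline D$. It is therefore bounded by $Cn_-\le C(q_-+s)$, and $|R_1|\le C(sq_-+s^2)$. Insert this in (\ref{rel}) and use (\ref{b1}), (\ref{b3}) and $\int q_-\rho\le H$. For $G=H+\ep$ we obtain
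\[
\dot G\le CsG+Cs^2G^{1/2}.
\]
Gronwall's inequality gives $G^{1/2}\le C(\sqrt\ep+s^2(1+t))$ for $t\le1/s$. Finally, (\ref{b1}) and (\ref{lin}) give
\[
\fl-Mz=s(\sgn x,\sigma)+O(s^2+G^{1/2}),\qquad
\ep\theta=s\int_Dn\nabla S_a\cdot\nabla S+O(s^2+G^{1/2}).
\]
The last integral equals $(a,S)$. Expanding in the $\eta_k$ proves the theorem. \hfill$\square$

\medskip
The series in (\ref{zt}) converges absolutely by the Cauchy-Schwarz inequality. Its sum is almost periodic, has zero mean and is positive at $t=0$. It therefore takes values above $c$ and below $-c$ in every interval of some fixed length. For $\sqrt\ep\ll s\ll1$, it follows that $z(t)$ changes sign at least $c/z_0$ times.

In general several frequencies contribute, as observed in \cite{LeBlanc}. Equation (\ref{tht}) also shows that the phase amplitude scales as $z_0/\ep\propto z_0N^{2/5}$. The nearly constant phase amplitude reported in \cite{NNS} for $N\le10^4$ thus does not continue to large $N$, at least for the phase (\ref{theta}).

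\subsection{Merging of JO and MQST in a fixed trap}

When $N$ grows in a fixed trap, the restriction to small imbalance can be removed. Put
\begin{equation}
Z(y)=\frac{15y-10y^3+3y^5}{8},
\end{equation}
which maps $(0,1)$ increasingly onto itself.

\begin{theorem}\label{t3}
Let $B=0$ and $\psi(0)=\psi_s$ with any $0<s<1$. For all $t\ge0$,
\begin{equation}\label{kohn}
|z(t)-Z(s\cos t)|\le C\sqrt\ep\,(1+st).
\end{equation}
For every time window, however late,
\begin{equation}\label{late}
|\langle z\rangle|\le2s^2+\frac15+C\Big(\sqrt\ep+\frac1T\Big).
\end{equation}
\end{theorem}

\noindent{\it Proof.}
Here $\nu=(1-x^2)/2$. We compare $\psi$ with the rigid dipole motion of Kohn's theorem \cite{Kohn}:
\[
\xi=-s\cos t,\qquad q=n(x-\xi,x_2,x_3),\qquad{\bf u}=\dot\xi\,{\bf e}_x .
\]
Then $R_1=0$, ${\bf R}_2=(\ddot\xi+\xi){\bf e}_x=0$, and $H(0)\le C\ep$ by (\ref{init}). Only the last term of (\ref{rel}) survives. By (\ref{b3}), $G=H+\ep$ obeys $\dot G\le Cs\sqrt{\ep G}$, so $G^{1/2}\le C\sqrt\ep(1+st)$. The normalized axial density of $q_+$ is $\frac{15}{16}[1-(x-\xi)^2]_+^2$, whose imbalance is $Z(-\xi)$. Now (\ref{b1}) gives (\ref{kohn}).

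At $t=0$, (\ref{Hexp}) and (\ref{b2}) give
\[
e=H(0)-s\int x\rho-\frac{Ms^2}{2}=\frac{Ms^2}{2}+O(\sqrt\ep).
\]
Equation (\ref{mom}) with ${\bf f}={\bf e}_x$ reads $\frac{d}{dt}\int j_x=-\int(x+w')\rho$. Since $\int j_x$ is bounded, $|\langle\int x\rho\rangle|\le C(\sqrt\ep+1/T)$.

For any function $b$ we have $\frac12\rho^2-(n+b)\rho+\frac12(n+b)_+^2\ge0$. Integration gives
\begin{equation}\label{dual}
\int b\rho\le e+\frac12\int\big[(n+b)_+^2-n_+^2\big].
\end{equation}
Choose $b=\pm(\frac14\sgn x-\frac12x)$. By reflection, both signs give the same right side. The transverse integral of $(\nu+b-V_\perp)_+^2$ is $2\pi(\nu+b)_+^3/3\lambda_2\lambda_3$. Hence the last term of (\ref{dual}) equals $\frac{5M}{32}(I-\frac{32}{35})$, where
\begin{eqnarray*}
I&=&\int_0^\infty\Big[\frac74-\Big(x+\frac12\Big)^2\Big]_+^3dx
+\int_{-\infty}^0\Big[\frac34-\Big(x+\frac12\Big)^2\Big]_+^3dx\\
&=&\frac{343\sqrt7+27\sqrt3}{280}-\frac{87}{40}<1.2331 .
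\end{eqnarray*}
Average (\ref{dual}) in time and multiply by $4/M$. Since $\frac58(I-\frac{32}{35})<\frac15$, we obtain (\ref{late}). \hfill$\square$

\medskip
Equation (\ref{kohn}) identifies the large-$N$ limit of the common mode found in \cite{NNS}. Every initial imbalance $z_0=Z(s)\in(0,1)$ gives a symmetric oscillation, and the error tends to zero for times $t\ll\ep^{-1/2}\propto N^{1/5}$. The frequency is $\omega_x$ for all amplitudes. For the trap of \cite{NNS} this is $2\pi\times78$ Hz, compared with the $2\pi\times23$ Hz reported there at $N=1000$.

Inequality (\ref{late}) has explicit leading constants and applies after the coherent motion may have decayed. For $z_0=0.6$ we have $s<0.347$. The long-time mean of $z$ is then below $0.45$ for all sufficiently large $N$, so the self-trapped level $\langle z\rangle\approx0.6$ cannot return at any later time.

\section{Summary}
\label{s4}

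The above-barrier dynamics of a double-well BEC was analysed directly from the 3D GP equation. The main result is the bound (\ref{main}) on the mean imbalance. It holds for all initial states, all times and all large $N$, and it fails below the barrier. For a released cloud it gives $\langle z\rangle=O(z_0^{3/2})$ at long times, together with a bounded phase difference of zero mean. The JO were obtained with error bounds for any barrier height below the chemical potential. In a fixed trap, JO and MQST were shown to converge to the single waveform $Z(s\cos\omega_xt)$.

These results have definite limits. The constants $C$ are not evaluated and are not uniform as the barrier approaches $\mu$, so we make no quantitative claim for the cases $N\le10^4$ of \cite{NNS}, where $\ep$ is about 0.07 or larger. Barriers that are both high and as thin as the healing length are not covered uniformly in $N$. The long-time mean of $z$ is bounded but is not shown to vanish. Undamped oscillation is proved only on the stated time intervals, and we do not know whether these intervals or the exponent $3/4$ are optimal.

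\section*{References}
\begin{thebibliography}{99}
\bibitem{Smerzi} Smerzi A, Fantoni S, Giovanazzi S and Shenoy S R 1997 {\it Phys. Rev. Lett.} {\bf 79} 4950
\bibitem{Albiez} Albiez M {\it et al} 2005 {\it Phys. Rev. Lett.} {\bf 95} 010402
\bibitem{NNS} Nesterenko V O, Novikov A N and Suraud E 2012 Strong-coupling dynamics of Bose-Einstein condensate in a double-well trap, arXiv preprint (May 2012)
\bibitem{LeBlanc} LeBlanc L J {\it et al} 2010 Dynamics of a tunable superfluid junction, arXiv:1006.3550
\bibitem{Xhani} Xhani K, Galantucci L, Barenghi C F, Roati G, Trombettoni A and Proukakis N P 2020 Dynamical phase diagram of ultracold Josephson junctions, arXiv:2007.13102
\bibitem{Singh} Singh V P, Bernhart E, R\"ohrle M, Ott H, Mathey L and Amico L 2025 Weak-link to tunneling crossover in an atomic Josephson junction, arXiv:2509.03591
\bibitem{Albert} Albert M, Paul T, Pavloff N and Leboeuf P 2008 Dipole oscillations of a Bose-Einstein condensate in presence of defects and disorder, arXiv:0803.4116
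\bibitem{Wu} Wu Z and Zaremba E 2011 Dissipative dynamics of a harmonically confined Bose-Einstein condensate, arXiv:1101.1332; see also arXiv:1310.7934
\bibitem{Sacchetti} Sacchetti A 2002 Nonlinear time-dependent one-dimensional Schr\"odinger equation with double well potential, arXiv:math-ph/0212024
\bibitem{GMW} Goodman R H, Marzuola J L and Weinstein M I 2013 Self-trapping and Josephson tunneling solutions to the nonlinear Schr\"odinger/Gross-Pitaevskii equation, arXiv:1311.6715
\bibitem{LinZhang} Lin F and Zhang P 2006 {\it Arch. Ration. Mech. Anal.} {\bf 179} 79
\bibitem{BDS} Bethuel F, Danchin R and Smets D 2008 On the linear wave regime of the Gross-Pitaevskii equation, arXiv:0809.3512
\bibitem{LinWu} Lin C-K and Wu K-C 2015 Anelastic approximation of the Gross-Pitaevskii equation for general initial data, arXiv:1512.00310
\bibitem{Brenier} Brenier Y 2000 {\it Commun. Partial Diff. Eqns} {\bf 25} 737
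\bibitem{FP} Feireisl E and Petzeltov\'a H 1999 {\it Arch. Ration. Mech. Anal.} {\bf 150} 77
\bibitem{Stringari} Stringari S 1996 {\it Phys. Rev. Lett.} {\bf 77} 2360
\bibitem{BG} Baouendi M S and Goulaouic C 1969 R\'egularit\'e et th\'eorie spectrale pour une classe d'op\'erateurs elliptiques d\'eg\'en\'er\'es {\it Arch. Ration. Mech. Anal.} {\bf 34} 361
\bibitem{Carles} Carles R 2011 Nonlinear Schr\"odinger equation with time dependent potential {\it Commun. Math. Sci.} {\bf 9} 937
\bibitem{Kohn} Kohn W 1961 {\it Phys. Rev.} {\bf 123} 1242; Dobson J F 1994 {\it Phys. Rev. Lett.} {\bf 73} 2244
\end{thebibliography}
\end{document}
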